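\documentclass[11pt,reqno,tbtags]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}\,}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Var}{\mathbf{Var}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqL}{\stackrel{\mathcal{L}}{=}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\falling}[2]{#1^{\underline{#2}}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf One Transfer Theorem for the Limit Laws\\[2pt]
of $m$-ary Search Trees}

\vspace{4ex}
{\sl ABSTRACT}
\end{center}

We give a short, self-contained proof of the theorem of Fill and Kapur on
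limit laws, with convergence of all moments, for additive functionals of
random $m$-ary search trees. The proof uses a single transfer theorem, which
describes the \emph{increments} of the normalized solution of the basic
recurrence. Increments obey the same formula for small, moderate, and large
tolls, and they are all that is needed. We apply the transfer once to the mean
and once to the variance, and one argument with characteristic functions then
gives every limit law. Generating functions and asymptotics of higher moments
are not used. The proof also shows that (i)~for tolls $t_n=o(\sqrt n)$ and
$m\le26$, asymptotic normality requires no summability condition; and
(ii)~the borderline tolls $t_n\sim nL(n)$, with $L$ slowly varying, have a
limit law for every~$m$.

\bigskip
\begin{small}
\noindent
{\em AMS subject classifications.\/} Primary 68W40; secondary 60F05, 68P10.

\medskip\noindent
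{\em Key words and phrases.\/} $m$-ary search trees, additive functionals,
transfer theorem, indicial polynomial, characteristic functions, regular
variation.

\medskip\noindent
\end{small}

\section{Background and notation}
\label{S:background}

Fix an integer $m\ge2$. A sequence of distinct real keys determines an
\emph{$m$-ary search tree} $T$ as follows. If there are at most $m-2$ keys,
they share a single node. Otherwise the first $m-1$ keys go to the root and
cut the line into $m$ intervals. The later keys that fall in the $\ell$th
interval, taken in their original order, then build the $\ell$th subtree
$L_\ell(T)$ by the same rule. We write $|T|$ for the number of keys. The
book~\cite{Mahmoud} is a general reference.

\begin{definition}
The \emph{additive functional} with real \emph{toll sequence} $(t_n)_{n\ge0}$
is given by $f(T):=t_{|T|}$ if $|T|\le m-2$, and otherwise by
\[
f(T):=t_{|T|}+\sum_{\ell=1}^m f(L_\ell(T)).
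\]
\end{definition}

Thus $t_0,\dots,t_{m-2}$ are arbitrary initial values. The number of nodes
has toll $1$ for $n\ge1$, and the internal path length has toll $(n-m+1)^+$.

To realize the \emph{random permutation model}, let $U_1,U_2,\ldots$ be
independent and uniform on $(0,1)$, let $T_n$ be the tree built from
$U_1,\dots,U_n$, and put $X_n:=f(T_n)$. Let $S_1,\dots,S_m$ be the lengths of
the intervals into which $U_1,\dots,U_{m-1}$ cut $(0,1)$. For $n\ge m-1$, let
$I_\ell\equiv I_{n,\ell}:=|L_\ell(T_n)|$. Sums and products over $\ell$ always
run from $1$ to~$m$. The keys in the root have a uniformly random set of ranks,
so $(I_\ell)$ is uniform over the nonnegative integer solutions of
\begin{equation}
\label{gaps}
\sum_\ell (I_\ell+1)=n+1.
\end{equation}
Given $(I_\ell)$, the subtrees are independent random search trees of these
sizes. Each $I_{n,\ell}$ is nondecreasing in $n$, and the strong law of large
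numbers gives
\begin{equation}
\label{slln}
I_{n,\ell}/n\to S_\ell>0\qquad\text{a.s.}
\end{equation}
The vector $(S_\ell)$ is uniform on the simplex, so for $x>0$
\begin{equation}
\label{rho}
\rho(x):=\sum_\ell\E S_\ell^x=\frac{m!}{(x+1)(x+2)\cdots(x+m-1)}.
\end{equation}
Note that $\rho(x)<1$ when $x>1$. The letter $C$ stands for constants that may
change from line to line.

\subsection*{Related work}

The result we reprove is Theorem~2.5 of Fill and Kapur~\cite{FK} (we use the
numbering of the arXiv version). They solve an Euler differential equation
exactly and extract from the solution a separate asymptotic transfer for each
range of growth. They then find the asymptotics of every moment by induction,
one range at a time. For the non-normal limits they also verify Carleman's
condition and run a contraction argument in the minimal $L_2$ metric. Chern and
Hwang~\cite{CH} had used transfers and moments for the number of nodes, and
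Hwang and Neininger~\cite{HN} treat $m=2$, allowing random tolls. For general
split trees, the recent paper~\cite{HIJ} proves a weak law of large numbers for
small tolls and leaves asymptotic normality as a conjecture.

The shortest alternative known to us is to feed expansions of the mean and
variance into the general theorem of Neininger and R\"uschendorf~\cite{NR04}.
That route rests on Zolotarev metrics, still needs the expansions in each
range, and leaves the higher moments to a further argument.

Several of our ingredients are borrowed. Splitting a Cauchy--Euler operator
into first-order factors is the method of Chern, Hwang, and Tsai~\cite{CHT};
we apply it to sequences directly. The estimate in Lemma~\ref{L:first} is of a
kind familiar from stochastic approximation~\cite{Chung}.
Proposition~\ref{P:limit} is an elementary form of the contraction
method~\cite{Rosler,NR04}, and of Pittel's principle~\cite{Pittel} that two
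moments and a recurrence suffice. The distance between characteristic functions
behind Lemma~\ref{L:zero} is standard; see~\cite{BG} and, for $m$-ary search
trees, \cite[Section~6.2]{CLP}.

The main simplification here is to leave one factor of the operator,
the one belonging to the root $2$, uninverted. That factor is just a difference
operator, and the division into ranges arises only on inverting it. By
\eqref{gaps}, the centered recurrence depends on the mean only through such
differences, so the mean itself never has to be expanded. For small tolls, the
same differences show that $\Var X_n/n$ varies slowly, which is all that we
need to know about it.

\section{Overview: main results}
\label{S:overview}

\subsection{One recurrence for mean and variance}

Write $\mu_n:=\E X_n$ and $\sigma_n^2:=\Var X_n$. For $n\ge m-1$ let
\begin{equation}
\label{Ddef}
D_n:=\E(X_n\mid I_1,\dots,I_m)-\mu_n=t_n+\sum_\ell\mu_{I_\ell}-\mu_n,
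\qquad r_n:=\E D_n^2,
\end{equation}
and let $r_n:=0$ for $n\le m-2$. Conditioning on $(I_\ell)$ shows that both
$(a_n,b_n)=(\mu_n,t_n)$ and $(a_n,b_n)=(\sigma_n^2,r_n)$ satisfy
\begin{equation}
\label{rec}
a_n=b_n+\sum_\ell\E a_{I_\ell}
=b_n+\frac{m}{\binom n{m-1}}\sum_{j=0}^{n-1}\binom{n-1-j}{m-2}a_j,
\qquad n\ge m-1,
\end{equation}
with $a_n=b_n$ for $n\le m-2$.

\subsection{The transfer theorem}

The \emph{indicial polynomial} of \eqref{rec} is
\[
\psi(\lambda):=\lambda(\lambda+1)\cdots(\lambda+m-2)-m!
=:(\lambda-2)\chi(\lambda).
\]
Here $\chi(2)=\psi'(2)=m!\,(H_m-1)>0$, where $H_m:=\sum_{j=1}^m1/j$. Let
$\alpha\equiv\alpha_m$ be the largest real part of a root of $\chi$, with
$\alpha_2:=-\infty$. If $\Re\lambda\ge2$ and $\lambda\ne2$, then
$|\lambda+j|>2+j$ for all $j\ge0$, so $\psi(\lambda)\neq0$. Hence $\alpha<2$.
For $1/2\le\beta<1$, the values of $m$ with $\alpha_m<1+\beta$ form an initial
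segment of $\{2,3,\ldots\}$ that contains $26$. This is known, and
Appendix~\ref{S:roots} gives a short proof. As in~\cite{FK}, $m_0(\beta)$
denotes the upper end of the segment.

When $\alpha<1+\beta$, put $\kappa(\beta):=m!/\chi(1+\beta)$. Then
$\kappa(1)=1/(H_m-1)$, and for positive $\beta\neq1$
\begin{equation}
\label{kappa}
1+\frac{\kappa(\beta)}{\beta-1}=1+\frac{m!}{\psi(1+\beta)}
=\frac1{1-\rho(\beta)}.
\end{equation}

Call a positive sequence $(w_n)_{n\ge0}$ a \emph{scale of index} $\beta>0$ if
\[
n\left(\frac{w_{n+1}}{w_n}-1\right)\to\beta.
\]
A scale is eventually increasing. From this, and by summing the terms
$\ln(w_{k+1}/w_k)$, we get for each $\eps>0$
\begin{equation}
\label{scale}
w_k\le Cw_n\ \ (0\le k\le n),\qquad
\frac{w_k}{w_n}\sim\Bigl(\frac kn\Bigr)^\beta
\ \text{ uniformly for }\eps n\le k\le n.
\end{equation}
Karamata's representation theorem \cite[Theorem~1.3.1]{BGT} states that a
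slowly varying function $L$ satisfies
$L(x)\sim C\exp\int_1^x\eta(s)\,ds/s$ for some $C>0$ and some bounded
measurable $\eta$ tending to $0$. Hence $n^\beta L(n)$ is asymptotic to a scale
of index~$\beta$.

\begin{theorem}[Increment Transfer Theorem (ITT)]
\label{T:itt}
Let $(w_n)$ be a scale of index $\beta$, where $\alpha<1+\beta$. Suppose that
\eqref{rec} holds and that $b_n/w_n\to c\in\mathbb{R}$. Then
$u_n:=(a_n-b_n)/(n+1)$ satisfies
\begin{equation}
\label{itt}
u_{n+1}-u_n=\bigl(c\,\kappa(\beta)+o(1)\bigr)\frac{w_n}{n^2}.
\end{equation}
Furthermore:

\smallskip
{\rm(a)} $(j+1)\,|u_n-u_j|\le Cw_n$ for all $0\le j\le n$.

\smallskip
{\rm(b)} If $j=j(n)\le n$ and $j/n\to x>0$, then
\[
\frac{n(u_n-u_j)}{w_n}\to c\,\kappa(\beta)\int_x^1s^{\beta-2}\,ds.
\]

{\rm(c)} If $\beta>1$, then $a_n/w_n\to c/(1-\rho(\beta))$.
\end{theorem}

\subsection{Limiting distributions}

Put $Z_n:=(X_n-\mu_n)/\sigma_n$, with $Z_n:=0$ if $\sigma_n=0$. In the
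distributional equations below, the subscripted variables on the right are
independent copies of the variable on the left, and are independent of
$(S_\ell)$.

\begin{theorem}[Limit theorem]
\label{T:main}
Let $L$ be slowly varying. In each of the following cases, $\sigma_n>0$ for
large $n$, and $Z_n$ converges to a limit $W$ in law and in all moments.
\begin{enumerate}
\item $2\le m\le26$, and either

{\rm(a)} $t_n=o(\sqrt n)$ and $\sigma_k>0$ for some $k$, or

{\rm(b)} $t_n\sim\sqrt n\,L(n)$.
\item $t_n\sim n^\beta L(n)$ with $1/2<\beta<1$, and $2\le m\le m_0(\beta)$.
\item $t_n\sim n^\beta L(n)$ with $\beta>1$, and $m\ge2$.
\item $t_n\sim nL(n)$, and $m\ge2$.
\end{enumerate}
In case~1, $W$ is standard normal. In cases~2 and~3, exactly one law with
finite second moment satisfies
\begin{equation}
\label{Yeq}
Y\eqL\sum_\ell S_\ell^\beta Y_\ell+1,
\end{equation}
and $W\eqL(Y-g_1)/\sqrt{g_2-g_1^2}$, where $g_1:=\E Y=1/(1-\rho(\beta))$ and
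\begin{equation}
\label{g2}
g_2:=\E Y^2=\frac{1}{1-\rho(2\beta)}\left[1+2g_1\rho(\beta)
+(m-1)\,m!\,g_1^2\,\frac{\Gamma(\beta+1)^2}{\Gamma(2\beta+m)}\right]>g_1^2.
\end{equation}
In case~4, $W\eqL V/\sqrt{\Var V}$, where $V$ has the only law with mean $0$
and finite variance that satisfies
\begin{equation}
\label{Veq}
V\eqL\sum_\ell S_\ell V_\ell+1+\frac1{H_m-1}\sum_\ell S_\ell\ln S_\ell .
\end{equation}
\end{theorem}

\begin{remark}
\label{R:compare}
Cases 1--3 are those of \cite[Theorem~2.5]{FK}. The statements differ in three
places.

(a) In case 1(a), Fill and Kapur impose a summability condition. The form used
in their proof is $\sum_n n^{-1}\max_{n^\delta\le k\le n}t_k^2/k<\infty$ for
some $0<\delta<1$. We need no such condition.

(b) We state the assumption $\sigma_k>0$, without which there is nothing to
standardize.

(c) The limit in cases 2 and 3 is printed in~\cite{FK} as $g_2^{-1/2}Y$. That
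variable has nonzero mean, so it has to be centered as above. Their
Theorems~6.2 and~6.5 give the correct uncentered form, which we recover in
Remark~\ref{R:uncentered}.

Case~4 is left untreated in~\cite{FK}; for the path length it is known
from~\cite{Rosler,NR99}. We do not rederive the explicit constants for the mean
and variance that~\cite{FK} gives in addition to the limit theorem.
\end{remark}

\section{Proof of the ITT}
\label{S:itt}

Let $\vartheta$ act on complex sequences by
$(\vartheta x)_n:=(n+1)x_{n+1}-nx_n$.

\begin{lemma}
\label{L:first}
Let $(w_n)$ be a scale of index $\beta$, and let $\Re\lambda<1+\beta$. If
$((\vartheta-\lambda)x)_n/w_n\to c\in\mathbb{C}$, then
$x_n/w_n\to c/(1+\beta-\lambda)$.
\end{lemma}

\begin{proof}
By the definition of a scale,
$((\vartheta-\lambda)w)_n/w_n\to1+\beta-\lambda$. Subtracting a multiple of $w$
from $x$, we may therefore assume $c=0$, that is,
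\[
(n+1)x_{n+1}=(n+\lambda)x_n+o(w_n).
\]
Put $z_n:=|x_n|/w_n$ and fix $0<\delta<1+\beta-\Re\lambda$. For large $n$,
\[
z_{n+1}\le\frac{|n+\lambda|}{n+1}\,\frac{w_n}{w_{n+1}}\,z_n+o(1/n)
\le\Bigl(1-\frac\delta n\Bigr)z_n+o(1/n).
\]
So for each $\eps>0$ we eventually have
$z_{n+1}-\eps\le(1-\delta/n)(z_n-\eps)$. As $\sum\delta/n=\infty$, it follows
that $\limsup z_n\le\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:itt}]
Let $y:=a-b$, and write $\falling nk:=n(n-1)\cdots(n-k+1)$. By \eqref{rec},
\[
\falling n{m-1}\,y_n=m!\sum_{j=0}^{n-1}\binom{n-1-j}{m-2}a_j
\qquad\text{for all }n\ge0,
\]
both sides being zero for $n\le m-2$. Apply the forward difference $\Delta$ to
this identity $m-1$ times. By Pascal's rule the right side becomes $m!\,a_n$.
On the left we use, for $k=m-1,\dots,1$ in turn,
\[
\Delta\bigl(\falling nk\,x_n\bigr)
=\falling n{k-1}\,\bigl((\vartheta+k-1)x\bigr)_n .
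\]
The result is $\vartheta(\vartheta+1)\cdots(\vartheta+m-2)\,y=m!\,(y+b)$, or
\[
\chi(\vartheta)\,(\vartheta-2)\,y=m!\,b .
\]
Every root of $\chi$ has real part less than $1+\beta$. Applying
Lemma~\ref{L:first} once for each linear factor of $\chi$ gives
\begin{equation}
\label{last}
((\vartheta-2)y)_n/w_n\to c\,m!/\chi(1+\beta)=c\,\kappa(\beta).
\end{equation}
This is \eqref{itt}, because
\[
((\vartheta-2)y)_n=(n+1)y_{n+1}-(n+2)y_n=(n+1)(n+2)(u_{n+1}-u_n).
\]

(a) By \eqref{itt} and \eqref{scale},
$|u_{k+1}-u_k|\le Cw_n/[(k+1)(k+2)]$ for $k\le n$. Sum over $j\le k<n$.

(b) By \eqref{itt} and \eqref{scale},
\[
\frac{n(u_n-u_j)}{w_n}
=\frac1n\sum_{k=j}^{n-1}\bigl(c\,\kappa(\beta)+o(1)\bigr)
\Bigl(\frac kn\Bigr)^{\beta-2},
\]
with $o(1)$ uniform in $k$. This is a Riemann sum for the stated integral.

(c) If $\beta>1$, Lemma~\ref{L:first} also applies to \eqref{last}, with
$\lambda=2$, and gives $y_n/w_n\to c\,\kappa(\beta)/(\beta-1)$. Add
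$b_n/w_n\to c$ and use \eqref{kappa}.
\end{proof}

\section{The argument common to all toll functions}
\label{S:common}

In every case of Theorem~\ref{T:main} we can fix a scale $(w_n)$ of index
$\beta\ge1/2$ such that
\[
\alpha<1+\beta\qquad\text{and}\qquad t_n/w_n\to c .
\]
In case 1(a) we take $w_n=\sqrt{n+1}$ and $c=0$. In the other cases we take
$w_n\sim n^\beta L(n)$ and $c=1$.

\subsection{The split at the root}

Define
\begin{equation}
\label{Gdef}
G:=\sum_\ell\Bigl(S_\ell^\beta
-\kappa(\beta)\,S_\ell\int_{S_\ell}^1s^{\beta-2}\,ds\Bigr).
\end{equation}
As a function of $(S_\ell)$, this extends continuously to the closed simplex
and equals $1$ at the vertices. Hence $0<\E G^2<\infty$.

\begin{lemma}
\label{L:D}
We have $|D_n|\le Cw_n$ and $D_n/w_n\to cG$ a.s. Consequently
$r_n/w_n^2\to c^2\,\E G^2$.
\end{lemma}

\begin{proof}
Apply the ITT to the mean, so that $\mu_j=t_j+(j+1)u_j$. By \eqref{gaps},
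$\mu_n-t_n=\sum_\ell(I_\ell+1)u_n$. Thus \eqref{Ddef} becomes
\[
D_n=\sum_\ell\bigl[t_{I_\ell}-(I_\ell+1)(u_n-u_{I_\ell})\bigr].
\]
The bound follows from \eqref{scale} and part~(a) of the ITT. The limit follows
from \eqref{slln}, \eqref{scale}, and part~(b). Bounded convergence gives the
last assertion.
\end{proof}

\subsection{From the variance to the limit law}

Let $B$ be a function of $(S_\ell)$. In terms of the characteristic function
$\varphi$ of $W$, the equation $W\eqL\sum_\ell S_\ell^\beta W_\ell+B$ reads
\begin{equation}
\label{fix}
\varphi(s)=\E\Bigl[e^{isB}\prod_\ell\varphi(S_\ell^\beta s)\Bigr].
\end{equation}
We shall use that
$|\prod_\ell x_\ell-\prod_\ell x'_\ell|\le\sum_\ell|x_\ell-x'_\ell|$ for
numbers in the closed unit disc.

\begin{lemma}
\label{L:zero}
Let $p\beta>1$. If a measurable $d\ge0$ satisfies $d(s)\le C|s|^p$ and
$d(s)\le\sum_\ell\E d(S_\ell^\beta s)$ for all real $s$, then $d\equiv0$. In
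particular, two characteristic functions that satisfy \eqref{fix} and differ by
$O(|s|^p)$ are equal.
\end{lemma}

\begin{proof}
The least admissible $C$ satisfies $C\le\rho(p\beta)\,C$, so it is $0$. For the
second claim, let $d$ be the modulus of the difference.
\end{proof}

\begin{proposition}
\label{P:limit}
Suppose that $\sigma_n^2$ is asymptotic to a scale of index $2\beta\ge1$.
Suppose also that $B_n:=D_n/\sigma_n$ is uniformly bounded for large $n$ and
converges a.s.\ to a function $B$ of $(S_\ell)$. Then $Z_n$ converges in law
and in all moments, and the characteristic function of the limit satisfies
\eqref{fix}.
\end{proposition}

\begin{proof}
Take $n$ large and put $A_\ell:=\sigma_{I_\ell}/\sigma_n$. By \eqref{slln} and
\eqref{scale}, the $A_\ell$ are uniformly bounded and $A_\ell\to S_\ell^\beta$
a.s. Splitting the tree at the root gives
\begin{equation}
\label{Zrec}
Z_n\eqL\sum_\ell A_\ell Z^{(\ell)}_{I_\ell}+B_n,
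\end{equation}
where the $Z_j^{(\ell)}\eqL Z_j$ are independent of one another and of the
keys.

\smallskip
\emph{The moments are bounded.} Each $M_n(k):=\E|Z_n|^k$ is finite, since $Z_n$
takes finitely many values, and $M_n(k)\le1$ for $k\le2$. Let $k\ge3$, and
assume that all lower orders are bounded in $n$. Expand
$(\sum_\ell A_\ell|Z^{(\ell)}_{I_\ell}|+|B_n|)^k$ and condition on $(I_\ell)$.
Apart from the $m$ terms $A_\ell^k|Z^{(\ell)}_{I_\ell}|^k$, only lower orders
occur. Therefore
\[
M_n(k)\le\Bigl(\sum_\ell\E A_\ell^k\Bigr)\max_{j<n}M_j(k)+C .
\]
The sum in parentheses tends to $\rho(k\beta)<1$, so $M_n(k)$ is bounded
in~$n$.

\smallskip
\emph{The characteristic functions converge.} Each
$\varphi_n(s):=\E e^{isZ_n}$ is $1$-Lipschitz, because $\E|Z_n|\le1$. So
\eqref{Zrec} and bounded convergence give, for fixed $s$,
\begin{equation}
\label{phin}
\varphi_n(s)=\E\Bigl[e^{isB_n}\prod_\ell\varphi_{I_\ell}(A_\ell s)\Bigr]
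=\E\Bigl[e^{isB}\prod_\ell\varphi_{I_\ell}(S_\ell^\beta s)\Bigr]+o(1).
\end{equation}
The continuous functions
$d_N(s):=\sup_{n,n'\ge N}|\varphi_n(s)-\varphi_{n'}(s)|$ decrease to a limit
$d(s)$. Since $I_{n,\ell}\ge I_{N,\ell}$ for $n\ge N$, \eqref{phin} yields
\[
d_N(s)\le\sum_\ell\E d_{I_{N,\ell}}(S_\ell^\beta s)+o(1).
\]
Letting $N\to\infty$, we get $d(s)\le\sum_\ell\E d(S_\ell^\beta s)$. For large
$n$, the $Z_n$ have mean~$0$, variance~$1$, and bounded third absolute moments,
so Taylor's formula gives $d(s)\le C|s|^3$. By Lemma~\ref{L:zero}, $d\equiv0$.

Thus $\varphi_n$ converges pointwise to a Lipschitz function $\varphi$, and
$Z_n$ converges in law by L\'evy's continuity theorem. All moments converge,
since all are bounded. Passing to the limit in \eqref{phin} gives \eqref{fix}.
\end{proof}

It remains to check the hypotheses of Proposition~\ref{P:limit} and to name the
limit. By Lemma~\ref{L:D}, the ITT applies to the pair $(\sigma_n^2,r_n)$, with
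the scale $(w_n^2)$ of index $2\beta\ge1$.

\section{Asymptotic normality for small toll functions}
\label{S:small}

\begin{proof}[Proof of Theorem~\ref{T:main}, case 1]
Here $\beta=1/2$. Put $v_n:=(\sigma_n^2-r_n)/(n+1)$, which is nonnegative by
\eqref{rec}. The ITT gives
\begin{equation}
\label{vinc}
v_{n+1}-v_n=(K+o(1))\,\frac{w_n^2}{n^2},\qquad K:=\frac{c^2\,\E G^2}{H_m-1}.
\end{equation}
We claim that $v_n>0$ for large $n$, and that $\eps_n:=w_n^2/(nv_n)$ satisfies
\begin{equation}
\label{claim}
\eps_n=O(1)\qquad\text{and}\qquad c\,\eps_n\to0 .
\end{equation}

In case 1(b) we have $K>0$. Use part~(b) of the ITT with $j=\lceil xn\rceil$,
and drop the nonnegative term $v_j$. This gives
$\liminf nv_n/w_n^2\ge K\ln(1/x)$ for every $0<x<1$. Hence $\eps_n\to0$.

In case 1(a) we have $c=0$ and $r_n=o(n)$, so it suffices to show that
$\liminf\sigma_n^2/n>0$. Choose $k$ with $\sigma_k>0$ and let $N:=k+m-1$. For
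$n\ge N$ we have $\PP(I_1=k)>0$, and so $\sigma_n>0$ by \eqref{rec}. Let
$h_n:=n+2$ for $n\ge N$, and $h_n:=0$ for $n<N$. By \eqref{gaps} and
\eqref{slln}, there is $N'\ge N$ such that
\[
\sum_\ell\E h_{I_\ell}\ge n+1+m-m(N+1)\,\PP(I_1<N)\ge h_n,\qquad n\ge N'.
\]
Choose $\eta>0$ with $\sigma_n^2\ge\eta h_n$ for $n<N'$. Since
$\sigma_n^2\ge\sum_\ell\E\sigma^2_{I_\ell}$, induction extends this inequality
to all~$n$. The claim is proved.

From \eqref{vinc}, \eqref{claim}, and Lemma~\ref{L:D} we now get
\[
n\Bigl(\frac{v_{n+1}}{v_n}-1\Bigr)=(K+o(1))\,\eps_n\to0,\qquad
\frac{r_n}{nv_n}=(c^2\,\E G^2+o(1))\,\eps_n\to0 .
\]
So $\sigma_n^2\sim(n+1)v_n$, and the right side is a scale of index~$1$ once
finitely many terms are changed. Also $w_n^2/\sigma_n^2\sim\eps_n$, so by
Lemma~\ref{L:D} and \eqref{claim}, $D_n/\sigma_n$ is uniformly bounded and
tends to $0$ a.s. Proposition~\ref{P:limit} applies with $B=0$.

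Because $\sum_\ell S_\ell=1$, the function $e^{-s^2/2}$ also satisfies
\eqref{fix}. The limit $W$ has mean $0$, variance $1$, and a finite third
moment, so its characteristic function is $e^{-s^2/2}+O(|s|^3)$. By
Lemma~\ref{L:zero} with $p=3$, $W$ is standard normal.
\end{proof}

\section{Moderate and large toll functions}
\label{S:large}

\begin{proof}[Proof of Theorem~\ref{T:main}, cases 2--4]
Here $c=1$ and $2\beta>1$. Part~(c) of the ITT gives
\[
\sigma_n^2\sim\tau^2w_n^2,\qquad\text{where}\quad
\tau:=\Bigl(\frac{\E G^2}{1-\rho(2\beta)}\Bigr)^{1/2}>0 .
\]
By Lemma~\ref{L:D}, Proposition~\ref{P:limit} applies with $B=G/\tau$. Hence
$Z_n$ converges in law and in all moments to some $W$, and $V:=\tau W$ has
mean~$0$, has variance~$\tau^2$, and satisfies
\begin{equation}
\label{VG}
V\eqL\sum_\ell S_\ell^\beta V_\ell+G .
\end{equation}

If $\beta=1$, then $G=1+\kappa(1)\sum_\ell S_\ell\ln S_\ell$, and \eqref{VG} is
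\eqref{Veq}. If $\beta\ne1$, then evaluating the integral in \eqref{Gdef} and
using \eqref{kappa} gives
\[
G=g_1\sum_\ell S_\ell^\beta+1-g_1 .
\]
In that case \eqref{VG} says that $Y:=V+g_1$ satisfies \eqref{Yeq}, and
$g_2-g_1^2=\tau^2>0$. Formula \eqref{g2} follows on squaring \eqref{Yeq} and
using the Dirichlet integral
$\E(S_1S_2)^\beta=(m-1)!\,\Gamma(\beta+1)^2/\Gamma(2\beta+m)$.

For uniqueness, note that every integrable solution of \eqref{Yeq} has mean
$g_1$, while in case~4 the mean is prescribed. Two laws with the same mean and
finite variances have characteristic functions that differ by $O(s^2)$. So
Lemma~\ref{L:zero} applies with $p=2$.
\end{proof}

\begin{remark}
\label{R:uncentered}
The uncentered forms follow quickly. For $\beta>1$, part~(c) of the ITT gives
$\mu_n/w_n\to g_1$. Hence $X_n/w_n\to Y$ in law and in all moments.

For $1/2<\beta<1$, the sequence $w_n/n$ tends to $0$, and its successive
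decreases are asymptotic to $(1-\beta)w_n/n^2$. Summing \eqref{itt} for the
mean therefore shows that $u_n$ has a limit $\mu$, with
\[
\mu-u_n=\Bigl(\frac{\kappa(\beta)}{1-\beta}+o(1)\Bigr)\frac{w_n}n .
\]
By \eqref{kappa}, $\mu_n=\mu n+(g_1+o(1))w_n$. Hence $(X_n-\mu n)/w_n\to Y$ in
law and in all moments.
\end{remark}

\appendix
\section{Roots of the indicial polynomial}
\label{S:roots}

The proof above uses the roots of $\psi$ only through the inequality
$\alpha<1+\beta$. The next lemma translates that inequality into the conditions
$m\le26$ and $m\le m_0(\beta)$. Part~(a) is contained in
\cite[Appendix~B]{FK}, where the proof, building on~\cite{LM}, follows a curve
of constant argument; we follow a curve of constant modulus. Part~(b) is
classical~\cite{MP,Mahmoud}.

\begin{lemma}
{\rm(a)} If $\alpha_m>0$, then $\alpha_{m+1}>\alpha_m$.\quad
{\rm(b)} $\alpha_{26}<3/2$.
\end{lemma}

Thus for $\beta\ge1/2$, once $\alpha_m<1+\beta$ fails it fails for all larger
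$m$, and it holds at $m=26$.

\begin{proof}
For $x>0$ and $y\ge0$, put
\[
R_m(x,y):=\prod_{j=2}^m\frac{(x+j-2)^2+y^2}{j^2},\qquad
\Theta_m(x,y):=\sum_{j=2}^m\arctan\frac y{x+j-2}.
\]
Both are strictly increasing in $y$. As $x$ grows, $R_m$ increases and
$\Theta_m$ does not. The only positive real root of $\psi$ is the simple root
$2$. For $y>0$, the point $x+iy$ is a root exactly when $R_m=1$ and
$\Theta_m\in\{2\pi,4\pi,\ldots\}$.

(a) Take a root $x_0+iy_0$ with $x_0=\alpha_m\in(0,2)$ and $y_0>0$. The $j$th
factor of $R_m(x_0,y_0)$ is
\[
1+\frac{(2-x_0)^2+y_0^2-2(2-x_0)j}{j^2},
\]
and the numerator here is strictly decreasing in $j$. Some factor with $j\le m$
is at most $1$, so the factor with $j=m+1$ is less than $1$. Hence
$R_{m+1}(x_0,y_0)<1$.

For $x_0\le x\le2$ we have $R_{m+1}(x,0)\le1$. So $R_{m+1}(x,y)=1$ has a unique
solution $y(x)\ge0$, which is continuous in $x$. As $y(x_0)>y_0$ and $y(2)=0$,
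the function $\Theta_{m+1}(x,y(x))$ exceeds $2\pi$ at $x_0$ and vanishes at
$2$. It equals $2\pi$ at some $x\in(x_0,2)$, and this gives a root for $m+1$
with real part~$x$.

(b) Evaluating the $25$ terms at $y_1:=2.205$ gives
\[
R_{26}(3/2,y_1)\approx1.0033>1,\qquad
\Theta_{26}(3/2,y_1)\approx6.2814<2\pi\approx6.2832 .
\]
A root $x+iy$ with $x\ge3/2$ and $y>0$ would have $\Theta_{26}(x,y)\ge2\pi$.
This forces $y>y_1$, and then $R_{26}(x,y)>1$, a contradiction.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BG}
L.~Baringhaus and R.~Gr\"ubel.
On a class of characterization problems for random convex combinations.
{\em Ann. Inst. Statist. Math.}, 49:555--567, 1997.

\bibitem{BGT}
N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels.
{\em Regular Variation}. Cambridge University Press, 1987.

\bibitem{CLP}
B.~Chauvin, Q.~Liu, and N.~Pouyanne.
Limit distributions for multitype branching processes of $m$-ary search trees.
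{\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 50:628--654, 2014.
arXiv:1112.0256.

\bibitem{CH}
H.-H. Chern and H.-K. Hwang.
Phase changes in random $m$-ary search trees and generalized quicksort.
{\em Random Structures Algorithms}, 19:316--358, 2001.

\bibitem{CHT}
H.-H. Chern, H.-K. Hwang, and T.-H. Tsai.
An asymptotic theory for Cauchy--Euler differential equations with applications
to the analysis of algorithms.
{\em J. Algorithms}, 44:177--225, 2002.

\bibitem{Chung}
K.~L. Chung.
On a stochastic approximation method.
{\em Ann. Math. Statist.}, 25:463--483, 1954.

\bibitem{FK}
J.~A. Fill and N.~Kapur.
Transfer theorems and asymptotic distributional results for $m$-ary search
trees.
{\em Random Structures Algorithms}, 26:359--391, 2005. arXiv:math/0306050.

\bibitem{HIJ}
C.~Holmgren, J.~Ischebeck, and S.~Janson.
Fringe subtrees of split trees and fractional split trees.
arXiv:2603.21780, 2026.

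\bibitem{HN}
H.-K. Hwang and R.~Neininger.
Phase change of limit laws in the quicksort recurrence under varying toll
functions.
{\em SIAM J. Comput.}, 31:1687--1722, 2002.

\bibitem{LM}
W.~Lew and H.~M. Mahmoud.
The joint distribution of elastic buckets in multiway search trees.
{\em SIAM J. Comput.}, 23:1050--1074, 1994.

\bibitem{Mahmoud}
H.~M. Mahmoud.
{\em Evolution of Random Search Trees}. Wiley, 1992.

\bibitem{MP}
H.~M. Mahmoud and B.~Pittel.
Analysis of the space of search trees under the random insertion algorithm.
{\em J. Algorithms}, 10:52--75, 1989.

\bibitem{NR99}
R.~Neininger and L.~R\"uschendorf.
On the internal path length of $d$-dimensional quad trees.
{\em Random Structures Algorithms}, 15:25--41, 1999.

\bibitem{NR04}
R.~Neininger and L.~R\"uschendorf.
A general limit theorem for recursive algorithms and combinatorial structures.
{\em Ann. Appl. Probab.}, 14:378--418, 2004.

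\bibitem{Pittel}
B.~Pittel.
Normal convergence problem? Two moments and a recurrence may be the clues.
{\em Ann. Appl. Probab.}, 9:1260--1302, 1999.

\bibitem{Rosler}
U.~R\"osler.
A limit theorem for ``Quicksort''.
{\em RAIRO Inform. Th\'eor. Appl.}, 25:85--100, 1991.

\end{thebibliography}

\end{document}
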